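\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\overset{\mathrm w^*}{\longrightarrow}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Uniqueness of limits and the isomorphism problem for s-graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunszenti-Kov\'acs, Lov\'asz and Szegedy represent limits of graph sequences of arbitrary density by symmetric probability measures on the unit square, called s-graphons. We determine exactly when this representation is unique.

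Each s-graphon splits canonically into a compact part, on which integration of product functions is jointly weak* continuous, and a remainder. We prove that the limit determines the compact part, and in particular the absolutely continuous part, up to weak isomorphism. If the remainder is nonzero, then the same limit is represented by continuum many s-graphons of which no two are weakly isomorphic, and its representatives cannot be classified by countable structures. Thus the uniqueness theorem for dense graph limits extends to an s-graphon if and only if that s-graphon is compact.

We also show that isomorphism of non-compact s-graphons contains weak equivalence of measure preserving actions as a special case.
\end{abstract}

\maketitle

\section{Introduction}

The theory of s-convergence was introduced by Kunszenti-Kov\'acs, Lov\'asz and Szegedy~\cite{KLS} in order to assign nontrivial limits to graphs of any edge density. Its limit objects, the \emph{s-graphons}, are the symmetric Borel probability measures on $[0,1]^2$. The \emph{$k$-shape} $C(\mu,k)$ of an s-graphon $\mu$ is the closure of the set of matrices
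\begin{equation}\label{eq:shape}
\left(\int f_i(x)f_j(y)\dd\mu(x,y)\right)_{i,j=1}^k ,
\end{equation}
where $f_1,\dots,f_k\ge0$ are Borel functions with sum $1$, each of Lebesgue integral $1/k$. Shapes of a finite graph are defined in the same way from its normalized adjacency matrix, and a sequence is \emph{s-convergent} if its $k$-shapes converge for each $k$. The limit shapes are always the shapes of some s-graphon, and every s-graphon occurs as a limit~\cite{KLS}.

Two s-graphons are called \emph{isomorphic} if all their shapes agree, that is, if they represent the same limit~\cite[Chapter~11]{KLS}. A description of this relation was left open in~\cite{KLS}. For dense graphs the corresponding description is one of the basic theorems of the subject. It follows by combining results of Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi~\cite{BCLSV} and of Borgs, Chayes and Lov\'asz~\cite{BCL}.

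\begin{thm}\label{thm:dense}
Two s-graphons with bounded densities $W_1$ and $W_2$ are isomorphic if and only if there are a probability space $Z$, a measurable function $U$ on $Z^2$ and measure preserving maps $q_1,q_2:[0,1]\to Z$ such that $W_i(x,y)=U(q_i(x),q_i(y))$ almost everywhere, for $i=1,2$.
\end{thm}

In other words, the only freedom in the choice of a limit graphon is to rename vertices and to split them into twins. This relation is known as \emph{weak isomorphism}, and it makes sense for all s-graphons (Definition~\ref{def:blowup}).

Extensions of Theorem~\ref{thm:dense} to unbounded densities come from the $L^p$ theory of sparse graphs~\cite{BCCZ,BCCG}. They assume that both measures are absolutely continuous. For general s-graphons, Dole\v{z}al~\cite{Dol} showed that the sequence of all $k$-shapes can be replaced by one compact set of measures. This does not say which features of a measure can be recovered from its shapes.

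\subsection{Overview of the results}

We call a symmetric measure $\kappa$ \emph{compact} if $\int f_n(x)g_n(y)\dd\kappa\to0$ whenever the functions $f_n,g_n$ are uniformly bounded and $f_n$ tends to zero weak*. All absolutely continuous measures are compact, and so are many singular ones. Every s-graphon $\mu$ has a largest compact submeasure $\mu_c$.

Our first main result, Theorem~\ref{thm:invariant}, applies to all s-graphons. It says that if $\mu$ and $\nu$ are isomorphic, then $\mu_c$ and $\nu_c$ are weakly isomorphic. In particular, every s-convergent graph sequence has a well-defined absolutely continuous part (Corollary~\ref{cor:ac}). No regularity assumption on the sequence is needed.

Our second main result, Theorem~\ref{thm:dichotomy}, says that compactness is the exact boundary of uniqueness. If $\mu$ is compact, then all s-graphons isomorphic to $\mu$ are weakly isomorphic. If $\mu$ is not compact, then its isomorphism class contains continuum many s-graphons of which no two are weakly isomorphic. Moreover, weak isomorphism on this class cannot be classified by countable structures.

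Both theorems are stated in Section~\ref{sec:compact}, and both are proved by taking weak* limits of fractional partitions. On the compact part such limits lose nothing, and they produce exact Markov kernels between isomorphic s-graphons (Section~\ref{sec:proof1}). On the remainder some correlation is lost. In Section~\ref{sec:hidden} we use the lost correlation to build new s-graphons with the same shapes, and in Section~\ref{sec:proof2} we tell them apart by their spectra.

For two non-compact s-graphons we do not give a test of isomorphism that is simpler than comparing their shapes. Section~\ref{sec:actions} shows what such a test would have to include: weak equivalence of measure preserving actions of free groups is a special case of the problem. The closest earlier result to the negative half of Theorem~\ref{thm:dichotomy} belongs to that setting. It is Tucker-Drob's theorem~\cite{TD} that isomorphism on the weak equivalence class of a free action of a countably infinite group cannot be classified by countable structures.

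\section{Preliminaries}

\subsection{General notation}

All measurable spaces are standard Borel and all functions are real. For measures $\lambda$ on $X$ and $\mu$ on $X^2$ we write
\[
\lambda(f)=\int f\dd\lambda,\qquad \mu(f,g)=\int f\otimes g\dd\mu,\qquad\text{where }(f\otimes g)(x,y)=f(x)g(y).
\]
The symbol $\wto$ denotes weak* convergence in $L^\infty$ of a finite measure. On the unit ball this topology is compact and metrizable, and it agrees with the weak topology of $L^2$.

A \emph{kernel} $P$ from $X$ to $Y$ is a Borel family $(P_x)_{x\in X}$ of probability measures on $Y$. We put $(Pf)(x)=P_x(f)$. The images $\lambda P$ and $\mu P$ are the measures on $Y$ and $Y^2$ determined by
\[
(\lambda P)(f)=\lambda(Pf),\qquad(\mu P)(f,g)=\mu(Pf,Pg).
\]
We regard a Borel map as a kernel consisting of Dirac measures.

\subsection{Edge spaces}

An \emph{edge space} is a triple $\X=(X,\lambda,\mu)$, where $\lambda$ is a probability measure on $X$ and $\mu$ is a finite symmetric measure on $X^2$. We write $\pi$ for the marginal of $\mu$ and put $m=\lambda+\pi$, with subscripts if necessary. Note that $\pi$ may be singular to $\lambda$. The \emph{operator of $\X$} is the self-adjoint contraction $A$ on $L^2(\pi)$ given by $\langle Af,g\rangle=\mu(f,g)$.

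Shapes of an edge space are defined by~\eqref{eq:shape}, with the constraint $\lambda(f_i)=1/k$. If $\lambda$ is atomless and $\mu$ is a probability measure, then a Borel isomorphism that takes $\lambda$ to Lebesgue measure~\cite[Theorem~17.41]{Kec} turns $\X$ into an s-graphon.

A kernel $P$ is a \emph{morphism} from $\X$ to $\Y$ if $\lambda_XP=\lambda_Y$ and $\mu_XP=\mu_Y$.

\begin{defn}\label{def:blowup}
We say that $\X$ is a \emph{blow-up} of $\Z$ if there are a Borel map $q:X\to Z$ and a morphism $D$ from $\Z$ to $\X$ such that $D_z(q^{-1}(z))=1$ for $m_Z$-almost every $z$. Two edge spaces are \emph{weakly isomorphic} if they are blow-ups of a common edge space.
\end{defn}

Thus a blow-up replaces each vertex $z$ by a class of twins with distribution $D_z$. The map $q$ is then a morphism from $\X$ to $\Z$. If $\mu_Z$ has density $U$ with respect to $\lambda_Z^{\otimes2}$, then $\mu_X$ has density $U(q(x),q(y))$ with respect to $\lambda_X^{\otimes 2}$, as in Theorem~\ref{thm:dense}.

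\begin{lem}\label{lem:spectrum}
The operators of two weakly isomorphic edge spaces, restricted to the orthogonal complements of their null spaces, are unitarily equivalent.
\end{lem}

\begin{proof}
In Definition~\ref{def:blowup}, the map $Jh=h\circ q$ is an isometry from $L^2(\pi_Z)$ into $L^2(\pi_X)$. We have $J^*=D$, because $\pi_X((h\circ q)f)=\pi_Z(h\,Df)$. Hence $\mu_X(f,g)=\mu_Z(Df,Dg)$ says that $A_X=JA_ZJ^*$.
\end{proof}

\subsection{A quasiorder on edge spaces}

A \emph{fractional partition} of $X$ is a finite tuple $f=(f_1,\dots,f_k)$ of nonnegative Borel functions with sum $1$. Its \emph{statistics} are the masses $\lambda(f_i)$ together with the numbers $\mu(f_i,f_j)$. We write $\Y\preceq\X$ if the statistics of each fractional partition of $\Y$ are a limit of statistics of fractional partitions of $\X$. This relation is transitive.

It is the counterpart for edge spaces of the structuredness order on graphons from~\cite{DGHRR}. The technique of studying such an order through weak* limits is due to~\cite{DGHRR} and, for s-graphons, to~\cite{Dol}. Versions of the next two lemmas appear in~\cite{KLS,Dol}. We include the short proofs.

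\begin{lem}\label{lem:order}
We have $\Y\preceq\X$ if and only if $C(\Y,k)\subseteq C(\X,k)$ for every $k$.
\end{lem}

\begin{proof}
Let $f$ be a fractional partition and let $\alpha$ be a probability vector with $\alpha_i\ge(1-\varepsilon)\lambda(f_i)$ for all $i$. Then the functions
\[
(1-\varepsilon)f_i+\alpha_i-(1-\varepsilon)\lambda(f_i)
\]
form a fractional partition with masses $\alpha_i$, and they differ from the $f_i$ by at most $\varepsilon$. Taking $\alpha_i=1/k$ shows that $\Y\preceq\X$ implies inclusion of shapes.

For the converse, the same observation allows us to consider only fractional partitions $g$ of $\Y$ with masses $n_i/N$, where the $n_i$ are positive integers. Replace each $g_i$ by $n_i$ copies of $g_i/n_i$. The resulting matrix lies in $C(\Y,N)$, so it is approximated by fractional partitions of $\X$ into $N$ parts of equal mass. Adding up the corresponding groups of parts approximates the statistics of $g$.
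\end{proof}

\begin{lem}\label{lem:closed}
Let $\X$ be an edge space.
\begin{enumerate}
\item If there is a morphism from $\X$ to $\Y$, then $\Y\preceq\X$. In particular, weakly isomorphic s-graphons are isomorphic.
\item Let $Y$ be a Polish space. Suppose that $(Y,\lambda_n,\mu_n)\preceq\X$ for each $n$, and that $\lambda_n\to\lambda_Y$ and $\mu_n\to\mu_Y$ weakly. Then $(Y,\lambda_Y,\mu_Y)\preceq\X$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $g$ and $Pg$ have the same statistics when $P$ is a morphism. For (b), the continuous fractional partitions are dense among all fractional partitions in the norm of $L^1(m_Y)$. Indeed, one can approximate by continuous functions and then project onto the simplex. The statistics of a continuous fractional partition pass to weak limits.
\end{proof}

\subsection{Markov operators}

A linear operator between $L^2$-spaces of finite measures is \emph{Markov} if it preserves positivity, the constant $1$ and the integral. Such an operator is a contraction, and its adjoint is again Markov. The following lemma goes back to Foguel~\cite{Fog}.

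\begin{lem}\label{lem:foguel}
Let $R$ be a Markov operator on $L^2(m)$, and let
\[
K=\{f:\ \|R^nf\|=\|R^{*n}f\|=\|f\|\text{ for all }n\}.
\]
Then $K=L^2(\mathcal E)$ for a sub-sigma-algebra $\mathcal E$. It is the largest subspace that $R$ maps isometrically onto itself, and $R^nf\to0$ weakly for each $f\perp K$.
\end{lem}

\begin{proof}
Every contraction $T$ satisfies
\begin{equation}\label{eq:contraction}
\|T^*Tg-g\|^2\le\|g\|^2-\|Tg\|^2 .
\end{equation}
So $K$ is the common fixed space of the Markov operators $R^{*n}R^n$ and $R^nR^{*n}$. If a Markov operator $S$ fixes $f$, then $S|f|\ge|f|$, and comparing integrals gives $S|f|=|f|$. Thus $K$ is a closed linear sublattice containing the constants, and hence has the form $L^2(\mathcal E)$.

We have $R^*R=RR^*=I$ on $K$. It follows that $R$ and $R^*$ map $K$ isometrically onto itself, and so they also preserve $K^\perp$. If $R$ maps some subspace isometrically onto itself, then $R^*$ is its inverse there by~\eqref{eq:contraction}. That subspace therefore lies in $K$.

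Finally, let $f\perp K$. The norms $\|R^nf\|$ converge. For each fixed $j$, inequality~\eqref{eq:contraction} gives $(R^{*j}R^j-I)R^nf\to0$ as $n\to\infty$. Consequently
\[
(R^jR^{*j}-I)R^nf=R^j(R^{*j}R^j-I)R^{n-j}f\to0 .
\]
Every weak accumulation point of $(R^nf)$ thus lies in both $K$ and $K^\perp$.
\end{proof}

\subsection{Classification by countable structures}

For a countable language, the structures with universe $\N$ form a standard Borel space. We say that a relation on a set of measures is \emph{classifiable by countable structures} if there is a Borel map $F$ into such a space so that two measures are related exactly when their images are isomorphic. Let $\mathcal P$ be the space of probability measures on $[\frac12,1]$ with the weak topology.

\begin{fact}[Kechris and Sofronidis~\cite{KS}]\label{fact:KS}
Let $F$ be a Borel map from $\mathcal P$ to a space of countable structures. Suppose that $F(\sigma)$ and $F(\sigma')$ are isomorphic whenever $\sigma$ and $\sigma'$ are mutually absolutely continuous. Then there is a comeagre subset of $\mathcal P$ on which all values of $F$ are isomorphic.
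\end{fact}

\section{Weak* convergence and compact measures}\label{sec:compact}

\subsection{Compact measures and the compact part}

\begin{defn}
A finite symmetric measure $\kappa$ on $X^2$ with marginal $\pi_\kappa$ is \emph{compact} if $\kappa(f_n,g_n)\to0$ whenever $f_n,g_n$ are uniformly bounded Borel functions and $f_n\wto0$ in $L^\infty(\pi_\kappa)$.
\end{defn}

The notion does not change if $L^\infty(\pi_\kappa)$ is replaced by $L^\infty(m)$ for a finite measure $m\gg\pi_\kappa$. To see this, multiply $f_n$ by the indicator of $\{\mathrm d\pi_\kappa/\mathrm dm>0\}$. Note also that if $\kappa$ is compact, then
\begin{equation}\label{eq:joint}
f_n\wto f\ \text{ and }\ g_n\wto g\qquad\text{imply}\qquad\kappa(f_n,g_n)\to\kappa(f,g),
\end{equation}
since the difference equals $\kappa(f_n-f,g_n)+\kappa(g_n-g,f)$.

\begin{lem}\label{lem:band}
Compact measures have the following properties.
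\begin{enumerate}
\item If $\kappa$ is compact and $\kappa'\ll\kappa$ is finite and symmetric, then $\kappa'$ is compact.
\item A countable sum of compact measures is compact, provided that it is finite.
\item If $\kappa$ is compact and $P$ is a kernel, then $\kappa P$ is compact.
\item Every finite symmetric measure $\mu$ has a largest compact submeasure.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), approximate $\mathrm d\kappa'/\mathrm d\kappa$ in $L^1(\kappa)$ by a finite sum of bounded functions $a\otimes b$, and use that $\kappa(af_n,bg_n)\to0$. Part (b) follows by dominated convergence. For (c), the operator $P:L^2(\pi_\kappa P)\to L^2(\pi_\kappa)$ is bounded and hence weakly continuous. So $f_n\wto0$ implies $Pf_n\wto0$, and then $\kappa(Pf_n,Pg_n)\to0$.

For (d), consider the symmetric Borel sets $L\subseteq X^2$ for which $\one_L\mu$ is compact. By (a) and (b) they are closed under countable unions, so one of them, say $L_0$, has maximal measure. Suppose that $\kappa=w\mu\le\mu$ is compact, with $w$ symmetric. By (a), the measure $\one_{\{w>0\}}\mu$ is compact. Hence $w$ vanishes almost everywhere outside $L_0$, and $\kappa\le\one_{L_0}\mu$.
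\end{proof}

We call the measure from part (d) the \emph{compact part} of $\mu$ and denote it by $\mu_c$.

\begin{example}\label{ex:ac}
The measure $\lambda^{\otimes2}$ is compact. By Lemma~\ref{lem:band}(a), so is every s-graphon with an integrable density. In general, the absolutely continuous part of $\mu$ is a submeasure of $\mu_c$.
\end{example}

\begin{example}\label{ex:circle}
If the operator $A$ is compact on $L^2(\pi)$, then $\mu$ is compact. For instance, let $\theta$ be a symmetric probability measure on $\R/\mathbb Z$. Let $\mu$ be the distribution of $(x,x+s)$, where $x$ is uniform and $s$ is independent with distribution $\theta$. If $\hat\theta(n)\to0$, then $A$ is compact. Otherwise the functions $f_n=\cos 2\pi nx$, for which $\mu(f_n,f_n)=\hat\theta(n)/2$, show that $\mu$ is not compact. Both cases occur among atomless singular measures $\theta$.
\end{example}

\subsection{Main results}

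We can now state what the shapes of an arbitrary s-graphon determine.

\begin{thm}\label{thm:invariant}
If $\mu$ and $\nu$ are isomorphic s-graphons, then the edge spaces $([0,1],\lambda,\mu_c)$ and $([0,1],\lambda,\nu_c)$, where $\lambda$ is Lebesgue measure, are weakly isomorphic.
\end{thm}

We prove this in Section~\ref{sec:proof1}. It has the following consequence for Lebesgue decompositions.

\begin{cor}\label{cor:ac}
Let $W_1$ and $W_2$ be the densities of the absolutely continuous parts of two isomorphic s-graphons. Then there are a probability space $Z$, a function $U\in L^1(Z^2)$ and measure preserving maps $q_1,q_2:[0,1]\to Z$ such that $W_i(x,y)=U(q_i(x),q_i(y))$ almost everywhere.
\end{cor}

\begin{proof}
By Example~\ref{ex:ac}, an s-graphon and its compact part have the same absolutely continuous part. The two compact parts are blow-ups of some $\Z$. Write $\mu_Z=U\lambda_Z^{\otimes2}+\kappa$, where $\kappa$ is carried by a $\lambda_Z^{\otimes2}$-null set $N$. In a blow-up with map $q$, the first summand becomes the measure with density $U(q(x),q(y))$. The second becomes a measure carried by the null set $(q\times q)^{-1}(N)$.
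\end{proof}

The next theorem identifies all s-graphons to which Theorem~\ref{thm:dense} extends.

\begin{thm}\label{thm:dichotomy}
Let $\mu$ be an s-graphon and let $[\mu]$ be the set of all s-graphons isomorphic to $\mu$. The following are equivalent:
\begin{enumerate}
\item $\mu$ is compact;
\item any two elements of $[\mu]$ are weakly isomorphic;
\item $[\mu]$ does not contain continuum many elements of which no two are weakly isomorphic;
\item weak isomorphism on $[\mu]$ is classifiable by countable structures.
\end{enumerate}
\end{thm}

For the s-graphons of Example~\ref{ex:circle}, uniqueness therefore holds precisely when $\hat\theta$ vanishes at infinity. The proof of Theorem~\ref{thm:dichotomy} is given in Section~\ref{sec:proof2}.

\section{Proof of Theorem~\ref{thm:invariant}}\label{sec:proof1}

Write $\X=(X,\lambda_X,\mu)$ and $\Y=(Y,\lambda_Y,\nu)$ for the two s-graphons, so that $X=Y=[0,1]$. The measures $\pi_X,m_X,\pi_Y,m_Y$ always refer to the full measures $\mu$ and $\nu$. We first pass from approximate simulations to exact kernels between the compact parts.

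\begin{claim}\label{cl:kernels}
There are kernels $P$ from $X$ to $Y$ and $Q$ from $Y$ to $X$ such that
\begin{align*}
\lambda_XP&=\lambda_Y,& m_XP&=m_Y,& \mu_cP&=\nu_c,\\
\lambda_YQ&=\lambda_X,& m_YQ&=m_X,& \nu_cQ&=\mu_c.
\end{align*}
\end{claim}

\begin{proof}
Given $n$, divide $Y$ into intervals $I_1,\dots,I_n$ of equal length. Since $C(\nu,n)\subseteq C(\mu,n)$, there is a fractional partition $f_1,\dots,f_n$ of $X$ with masses $1/n$ such that
\[
\sum_{i,j}\bigl|\mu(f_i,f_j)-\nu(I_i\times I_j)\bigr|<\frac1n .
\]
Let $P_n$ be the kernel that sends $x$, with probability $f_i(x)$, to a uniform point of $I_i$. Then $\lambda_XP_n=\lambda_Y$, and $\mu P_n\to\nu$ weakly.

After passing to a subsequence, $P_n\varphi$ converges weak* in $L^\infty(m_X)$ for every $\varphi\in C(Y)$. The limit is a positive linear map of $\varphi$ that preserves constants. By the Riesz representation theorem and the separability of $C(Y)$, it is given by a kernel $P$. Integrating against $\lambda_X$ and $\pi_X$ gives $\lambda_XP=\lambda_Y$ and $\pi_XP=\pi_Y$.

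By~\eqref{eq:joint}, we have $\mu_c(P_n\varphi,P_n\psi)\to\mu_c(P\varphi,P\psi)$ for all continuous $\varphi,\psi$. Hence $\mu_cP_n\to\mu_cP$ weakly. Since $\mu_cP_n\le\mu P_n$, we get $\mu_cP\le\nu$. The measure $\mu_cP$ is compact by Lemma~\ref{lem:band}(c), so in fact $\mu_cP\le\nu_c$.

Exchanging the roles of $\mu$ and $\nu$, we obtain $Q$ with $\nu_cQ\le\mu_c$. Kernels preserve total mass, so both inequalities are equalities.
\end{proof}

We now view $P:L^2(m_Y)\to L^2(m_X)$ and $Q:L^2(m_X)\to L^2(m_Y)$ as Markov operators. Apply Lemma~\ref{lem:foguel} to $R=PQ$ and to $R'=QP$. We obtain subspaces
\[
K=L^2(\mathcal E)\subseteq L^2(m_X),\qquad K'=L^2(\mathcal E')\subseteq L^2(m_Y).
\]
Let $E$ be the conditional expectation onto $K$.

\begin{claim}\label{cl:twins}
For bounded $f,g$ we have $\lambda_X(f)=\lambda_X(Ef)$ and $\mu_c(f,g)=\mu_c(Ef,Eg)$. The corresponding identities hold on $Y$.
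\end{claim}

\begin{proof}
Put $h=f-Ef$. The functions $R^nh$ are uniformly bounded, and $R^nh\wto0$ by Lemma~\ref{lem:foguel}. By Claim~\ref{cl:kernels} and the compactness of $\mu_c$,
\[
\lambda_X(h)=\lambda_X(R^nh)\to0,\qquad\mu_c(h,g)=\mu_c(R^nh,R^ng)\to0 .
\]
So both left-hand sides vanish. By symmetry, $g$ can be replaced by $Eg$ as well.
\end{proof}

\begin{claim}\label{cl:iso}
The operator $Q$ maps $K$ isometrically onto $K'$. It takes indicators of sets in $\mathcal E$ to indicators, and it respects the Boolean operations on them.
\end{claim}

\begin{proof}
Since $P$ and $Q$ are contractions and $PQ$ is isometric on $K$, the operator $Q$ is isometric on $K$. The identity $R'Q=QR$ now shows that $R'$ maps $QK$ isometrically onto itself. Hence $QK\subseteq K'$. In the same way $PK'\subseteq K$, and therefore $K'=QPK'\subseteq QK$.

For $S\in\mathcal E$ we have $0\le Q\one_S\le1$ and
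\[
m_Y\bigl((Q\one_S)^2\bigr)=m_X(S)=m_Y(Q\one_S).
\]
Thus $Q\one_S$ is an indicator. By linearity, $Q$ takes finite partitions to finite partitions. This gives the last assertion.
\end{proof}

Choose Borel sets $S_1,S_2,\ldots$ that generate $\mathcal E$ modulo null sets, and Borel sets $S'_i$ with $Q\one_{S_i}=\one_{S'_i}$. Put $Z=\{0,1\}^\N$, and define $q:X\to Z$ and $q':Y\to Z$ by
\[
q=(\one_{S_i})_{i\in\N},\qquad q'=(\one_{S'_i})_{i\in\N}.
\]
By Claim~\ref{cl:iso}, we have $Q(\varphi\circ q)=\varphi\circ q'$ whenever $\varphi$ depends on finitely many coordinates. Since $QK=K'$, the map $q'$ generates $\mathcal E'$. By Claim~\ref{cl:kernels}, the image of $(\lambda_X,\mu_c)$ under $q$ equals the image of $(\lambda_Y,\nu_c)$ under $q'$. Let $\Z=(Z,\lambda_Z,\mu_Z)$ be this common image.

Let $D$ be the disintegration of $m_X$ over $q$. Then $D_z$ is carried by $q^{-1}(z)$ for almost every $z$ with respect to the image of $m_X$, and this image dominates $m_Z$. Moreover $(Df)\circ q=Ef$ for bounded $f$. Claim~\ref{cl:twins} therefore reads
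\[
\lambda_X(f)=\lambda_Z(Df),\qquad\mu_c(f,g)=\mu_Z(Df,Dg).
\]
So $(X,\lambda_X,\mu_c)$ is a blow-up of $\Z$. The same argument applies to $(Y,\lambda_Y,\nu_c)$. This proves Theorem~\ref{thm:invariant}.\qed

\section{Hidden correlations and Gaussian extensions}\label{sec:hidden}

\subsection{Hidden correlations}

A sequence of functions can tend to zero weak* while its values at the two ends of an edge stay correlated. The next definition records this effect.

\begin{defn}
Let $\X=(X,\lambda,\mu)$ be an edge space. We call $h\in L^\infty(\mu)$ a \emph{hidden correlation} of $\X$ if there are Borel functions $u_n:X\to[-1,1]$ such that
\begin{equation}\label{eq:hidden}
u_n\wto0\ \text{ in }L^\infty(m),\qquad u_n\otimes u_n\wto h\ \text{ in }L^\infty(\mu).
\end{equation}
\end{defn}

We always represent $h$ by a symmetric Borel function with values in $[-1,1]$.

\begin{lem}\label{lem:hidden}
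Hidden correlations have the following properties.
\begin{enumerate}
\item If $\mu$ is not compact, then $\X$ has a nonzero hidden correlation.
\item If $h$ is a hidden correlation and $a:X\to[-1,1]$ is Borel, then $(a\otimes a)h$ and $h^2$ are hidden correlations.
\item If a Borel map $p$ is a morphism from $\X'$ to $\X$ and $h$ is a hidden correlation of $\X$, then $h\circ(p\times p)$ is a hidden correlation of $\X'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $f_n\wto0$ and uniformly bounded $g_n$ such that $|\mu(f_n,g_n)|$ is bounded away from zero. We may assume that $g_n\wto g$. Since $\mu(f_n,g)=\langle f_n,Ag\rangle\to0$, we may subtract $g$ and assume that $g_n\wto0$. Now
\[
4\mu(f_n,g_n)=\mu(f_n+g_n,f_n+g_n)-\mu(f_n-g_n,f_n-g_n).
\]
After scaling and passing to a subsequence, one of the sequences $f_n\pm g_n$ gives functions $u_n\wto0$ with $|u_n|\le1$ and with $|\mu(u_n,u_n)|$ bounded away from zero. Any weak* accumulation point of $u_n\otimes u_n$ is as required.

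For (b), let $u_n$ be as in~\eqref{eq:hidden}. The functions $au_n$ give $(a\otimes a)h$. For fixed $n$ and $l\to\infty$, we have
\[
u_nu_l\wto0,\qquad (u_nu_l)\otimes(u_nu_l)\wto(u_n\otimes u_n)h .
\]
The last function tends weak* to $h^2$ as $n\to\infty$. By metrizability, a diagonal sequence $u_nu_{l(n)}$ gives $h^2$.

Part (c) holds because composition with a measure preserving map is weak* continuous.
\end{proof}

A hidden correlation is a weight on the edges. We next arrange that the weighted operator has a nonzero eigenvalue. The main step is the familiar passage from positive average degree to positive minimum degree.

\begin{lem}\label{lem:eigen}
Let $\mu$ be a non-compact s-graphon. Then there are a hidden correlation $w\ge0$, a number $c>0$ and a nonzero $\phi\in L^2(\pi)$ such that
\begin{equation}\label{eq:eigen}
\int f(x)\,w(x,y)\,\phi(y)\dd\mu(x,y)=c\,\pi(f\phi)\qquad\text{for all }f\in L^2(\pi).
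\end{equation}
\end{lem}

\begin{proof}
Let $h$ be a nonzero hidden correlation. Put $\kappa=h^2\mu$ and $c=\kappa(X^2)/4$. For a Borel set $S$, let $d_S:X\to[0,1]$ be the density of $\kappa(\,\cdot\times S)$ with respect to $\pi$. Define
\[
S_0=X,\qquad S_{n+1}=\{x\in S_n:\ d_{S_n}(x)\ge c\},\qquad S=\bigcap_nS_n .
\]
By the symmetry of $\kappa$,
\[
\kappa(S_n^2)-\kappa(S_{n+1}^2)\le2\kappa\bigl((S_n\setminus S_{n+1})\times S_n\bigr)\le2c\,\pi(S_n\setminus S_{n+1}).
\]
Summing over $n$ gives $\kappa(S^2)\ge2c$, so $\pi(S)>0$. The functions $d_{S_n}$ decrease to $d_S$ almost everywhere. We may therefore choose $d_S$ so that $d_S\ge c$ on $S$.

Let $a=\sqrt{c/d_S}$ and $\phi=\sqrt{d_S}$ on $S$, and let both functions vanish outside $S$. By Lemma~\ref{lem:hidden}(b), $w=(a\otimes a)h^2$ is a hidden correlation. Since $a\phi=\sqrt c\,\one_S$, the left-hand side of~\eqref{eq:eigen} equals
\[
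\sqrt c\;\kappa(fa,\one_S)=\sqrt c\;\pi(fa\,d_S)=c\,\pi(f\phi).\qedhere
\]
\end{proof}

\subsection{Extensions that do not change the shapes}

Let $h$ be a hidden correlation of $\X$. We define an edge space $\X[h]$ on $X\times\{-1,1\}$. A vertex is sampled from $\lambda$ and given an independent uniform sign. An edge $(x,y)$ is sampled from $\mu$, and its ends are given the signs $s,s'$ with probability $\frac14\bigl(1+h(x,y)ss'\bigr)$.

A doubling of this kind is used in~\cite[Section~8]{DGHRR} to make a graphon strictly more structured. When the correlation is hidden, the doubling has no effect on the shapes.

\begin{lem}\label{lem:bit}
If $h$ is a hidden correlation of $\X$, then $\X[h]\preceq\X$.
\end{lem}

\begin{proof}
Write a fractional partition of $\X[h]$ as $F_i(x,s)=f_i(x)+sg_i(x)$. Its statistics are
\begin{equation}\label{eq:stat}
\lambda(f_i)\qquad\text{and}\qquad\mu(f_i,f_j)+\int h\cdot(g_i\otimes g_j)\dd\mu .
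\end{equation}
Let $u_n$ be as in~\eqref{eq:hidden}. The functions $f_i+u_ng_i$ form a fractional partition of $\X$, because at each $x$ they are a convex combination of $F(x,1)$ and $F(x,-1)$. Their masses tend to $\lambda(f_i)$. In the expansion of $\mu(f_i+u_ng_i,f_j+u_ng_j)$, the mixed terms have the form $\pi(u_ng_j\,Af_i)$ and tend to zero. So the statistics converge to~\eqref{eq:stat}.
\end{proof}

For the rest of this section, $\X$ is a non-compact s-graphon, and $w,c,\phi$ are given by Lemma~\ref{lem:eigen}. Let $\gamma$ be the standard Gaussian measure on $\R^\N$. For $v\in\ell^2$, let $\hat v\in L^2(\gamma)$ be the function $\xi\mapsto\sum_iv_i\xi_i$.

\begin{defn}
Let $B$ be a self-adjoint operator on $\ell^2$ with $0\le B\le I$. The \emph{Gaussian extension} $\X_B=(X\times\R^\N,\lambda\otimes\gamma,\mu_B)$ has the following edge measure. Sample $(x,y)$ from $\mu$. Then sample a jointly Gaussian pair $(\xi,\eta)$ with both marginals equal to $\gamma$ and with
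\[
\mathbf E[\xi_i\eta_j]=w(x,y)B_{ij}.
\]
The edge is $((x,\xi),(y,\eta))$.
\end{defn}

The Gaussian pair exists because $\|w(x,y)B\|\le1$. The measure $\mu_B$ is symmetric and has marginal $\pi\otimes\gamma$. In part (a) of the next lemma we obtain correlated Gaussians from correlated signs by the central limit theorem, as in Witsenhausen~\cite{Wit}.

\begin{lem}\label{lem:gauss}
Gaussian extensions have the following properties.
\begin{enumerate}
\item $\X_B$ has the same shapes as $\X$.
\item The operator $A_B$ of $\X_B$ satisfies $A_B(\phi\otimes\hat v)=c\,\phi\otimes\widehat{Bv}$ for all $v\in\ell^2$.
\item If $B'=OBO^*$ for an orthogonal operator $O$, then $\X_B$ and $\X_{B'}$ are weakly isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The projection to $X$ is a morphism, so $\X\preceq\X_B$. For the other direction, fix $d$. Write the upper left $d\times d$ corner of $B$ as $V\operatorname{diag}(t_1,\dots,t_d)V^*$, where $V$ is orthogonal and $t_i\in[0,1]$. Each $t_iw$ is a hidden correlation by Lemma~\ref{lem:hidden}(b).

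Applying Lemmas~\ref{lem:hidden}(c) and~\ref{lem:bit} repeatedly, we obtain an edge space $\Y_{d,n}\preceq\X$ whose vertices carry signs $s_{il}$, for $i\le d$ and $l\le n$. Given the underlying edge $(x,y)$, the $dn$ pairs of signs at its ends are independent, and the pair with index $(i,l)$ has correlation $t_iw(x,y)$. Map the signs to the vector
\[
V\Bigl(n^{-1/2}\sum_{l\le n}s_{il}\Bigr)_{i\le d}\in\R^d,
\]
and extend this vector by zeros to an element of $\R^\N$. By Lemma~\ref{lem:closed}(a), the image of $\Y_{d,n}$ is an edge space on $[0,1]\times\R^\N$ that lies below $\X$.

Let $n\to\infty$. By the central limit theorem for each fixed $(x,y)$ and dominated convergence, the vertex and edge measures converge weakly. The limit is the edge space obtained from $\X_B$ by setting all Gaussian coordinates after the $d$-th to zero. As $d\to\infty$, these edge spaces converge weakly to $\X_B$. Two applications of Lemma~\ref{lem:closed}(b) give $\X_B\preceq\X$, and Lemma~\ref{lem:order} finishes the proof.

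(b) Given $x$, $y$ and $\xi$, the conditional expectation of $\hat v(\eta)$ is $w(x,y)\widehat{Bv}(\xi)$. Let $F\in L^2(\pi\otimes\gamma)$ and put $f(x)=\int F(x,\xi)\widehat{Bv}(\xi)\dd\gamma(\xi)$. By~\eqref{eq:eigen},
\[
\mu_B(F,\phi\otimes\hat v)=\int f(x)w(x,y)\phi(y)\dd\mu=c\,\pi(f\phi)=c\,\langle F,\phi\otimes\widehat{Bv}\rangle .
\]

(c) Let $(e_i)$ be the standard basis of $\ell^2$. The map $\xi\mapsto(\widehat{O^*e_i}(\xi))_i$ preserves $\gamma$ and is invertible modulo null sets. Applied to both $\xi$ and $\eta$, it changes the cross-covariance $w(x,y)B$ into $w(x,y)B'$. So, apart from null sets, $\X_{B'}$ is obtained from $\X_B$ by renaming vertices.
\end{proof}

\section{Proof of Theorem~\ref{thm:dichotomy}}\label{sec:proof2}

Suppose first that $\mu$ is compact. By Theorem~\ref{thm:invariant}, the compact part of each $\nu\in[\mu]$ has mass $1$, so $\nu=\nu_c$. A second application of that theorem gives (b). Clearly (b) implies (c) and (d).

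Now suppose that $\mu$ is not compact. We show that (c) and (d) fail. Fix a Borel isomorphism from $[0,1]\times\R^\N$ to $[0,1]$ that takes $\lambda\otimes\gamma$ to Lebesgue measure. By Lemma~\ref{lem:gauss}(a), it turns every Gaussian extension $\X_B$ into an element of $[\mu]$.

For $t\in(0,1]$, the operator of $\X_{tI}$ has the eigenvalue $ct$, by Lemma~\ref{lem:gauss}(b). A self-adjoint operator on a separable space has only countably many eigenvalues. So the map that assigns to $t$ the set of nonzero eigenvalues of $A_{tI}$ has countable fibres, and it takes continuum many values. By Lemma~\ref{lem:spectrum}, extensions with different values are not weakly isomorphic. Thus (c) fails.

For (d) we follow a standard pattern from ergodic theory, which combines Gaussian constructions with spectral types (see~\cite{KecGlobal}). Let $\mathcal P_\infty\subseteq\mathcal P$ be the set of measures with infinite support. It is a dense $G_\delta$ set. For $\sigma\in\mathcal P_\infty$, let $B_\sigma$ be the matrix of multiplication by the variable on $L^2(\sigma)$, in the basis of orthonormal polynomials. Its entries depend continuously on $\sigma$. Hence $\sigma\mapsto\X_{B_\sigma}$ is a Borel map into $[\mu]$. If $\sigma$ and $\sigma'$ are mutually absolutely continuous, then $B_\sigma$ and $B_{\sigma'}$ are orthogonally equivalent. By Lemma~\ref{lem:gauss}(c), the two extensions are then weakly isomorphic.

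Suppose that a Borel map $F$ classifies weak isomorphism on $[\mu]$. Apply Fact~\ref{fact:KS} to the map $\sigma\mapsto F(\X_{B_\sigma})$, extended by a constant outside $\mathcal P_\infty$. We obtain a comeagre set $\mathcal G\subseteq\mathcal P_\infty$ on which all the extensions $\X_{B_\sigma}$ are weakly isomorphic.

Fix $\sigma_0\in\mathcal G$, and let $\tau_0$ be a finite measure of maximal spectral type for $A_{B_{\sigma_0}}$. By Lemma~\ref{lem:gauss}(b), the spectral measure of $A_{B_\sigma}$ at the vector $\phi\otimes\hat e_1$ is a positive multiple of the image of $\sigma$ under $t\mapsto ct$. This image has no mass at zero. By Lemma~\ref{lem:spectrum}, it is absolutely continuous with respect to $\tau_0$ for every $\sigma\in\mathcal G$. So there is a single finite measure $\tau$ on $[\frac12,1]$ with $\sigma\ll\tau$ for all $\sigma\in\mathcal G$.

On the other hand, $\sigma$ is singular to $\tau$ if and only if for every $n$ there is an open set $U$ with $\tau(U)<1/n$ and $\sigma(U)>1-1/n$. This is a $G_\delta$ condition. It holds for all finitely supported measures that avoid the atoms of $\tau$, and these are dense in $\mathcal P$. So some $\sigma\in\mathcal G$ is singular to $\tau$, a contradiction. Thus (d) fails.\qed

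\section{Relation to weak containment of group actions}\label{sec:actions}

By Claim~\ref{cl:kernels}, isomorphic compact s-graphons admit morphisms in both directions. It is natural to ask whether this weaker property characterizes isomorphism in general. We show that it does not, by embedding a well-studied relation from ergodic theory.

Let $(\Omega,\omega)$ be an atomless standard probability space. An action of the free group of rank $r$ is a tuple $\mathbf a=(a_1,\dots,a_r)$ of measure preserving automorphisms of $\Omega$. An action $\mathbf b$ is \emph{weakly contained} in $\mathbf a$ if for every Borel partition $T_1,\dots,T_k$ and every $\varepsilon>0$ there is a Borel partition $S_1,\dots,S_k$ with
\[
\bigl|\omega(S_i\cap a_s^{-1}S_j)-\omega(T_i\cap b_s^{-1}T_j)\bigr|<\varepsilon\qquad\text{for all }i,j,s.
\]
Two actions are \emph{weakly equivalent} if each is weakly contained in the other. These notions are due to Kechris~\cite{KecGlobal}; see~\cite{BK} for a survey.

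Let $H$ be the graph formed by $r$ triangles $o\,u_sv_s$ with the common vertex $o$. We label each of its $6r$ oriented edges $e$ by an automorphism $a_e$. The edge $(v_s,o)$ gets $a_s$, its reverse gets $a_s^{-1}$, and all other edges get the identity. Put $p_v=\deg(v)/6r$. Fix positive weights $\ell_v$ with sum $1$ such that the ratios $\theta_v=p_v/\ell_v$ are distinct.

We define an s-graphon $\X(\mathbf a)$ on $\Omega\times V(H)$ with vertex measure $\omega\otimes\ell$. To sample an edge, choose a uniform oriented edge $e=(u,v)$ and an independent point $x\in\Omega$, and take $((x,u),(a_ex,v))$.

\begin{thm}\label{thm:actions}
Let $\mathbf a$ and $\mathbf b$ be actions of the free group of rank $r$.
\begin{enumerate}
\item We have $\X(\mathbf b)\preceq\X(\mathbf a)$ if and only if $\mathbf b$ is weakly contained in $\mathbf a$. In particular, the two s-graphons are isomorphic if and only if the actions are weakly equivalent.
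\item There is a morphism from $\X(\mathbf a)$ to $\X(\mathbf b)$ if and only if $\mathbf b$ is a factor of $\mathbf a$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Every fractional partition of $\X(\mathbf b)$ can be approximated uniformly by one that is constant on the sets $T_i\times\{v\}$, for a suitable partition $T_1,\dots,T_k$. The statistics of the latter are linear functions of the numbers $\omega(T_i\cap b_s^{-1}T_j)$. If $\mathbf b$ is weakly contained in $\mathbf a$, we approximate them by using the same values on the sets $S_i\times\{v\}$.

Conversely, suppose that $\X(\mathbf b)\preceq\X(\mathbf a)$, and let $T_1,\dots,T_k$ be given. Take fractional partitions $(F^n_{i,v})_{i,v}$ of $\X(\mathbf a)$ whose statistics converge to those of the partition $(T_i\times\{v\})_{i,v}$. Put
\[
G^n_v=\sum_iF^n_{i,v},\qquad c^n_{uv}=\ell_u\int G_v^n(x,u)\dd\omega(x).
\]
Every accumulation point $(c_{uv})$ of these matrices satisfies
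\[
\sum_vc_{uv}=\ell_u,\qquad\sum_uc_{uv}=\ell_v,\qquad\sum_u\theta_uc_{uv}=\lim_n\pi(G_v^n)=\theta_v\ell_v .
\]
Expanding the square gives
\begin{equation}\label{eq:layers}
\sum_{u,v}c_{uv}(\theta_u-\theta_v)^2=0 .
\end{equation}
Hence $G^n_v(\cdot,u)\to0$ in $L^1(\omega)$ whenever $u\ne v$. Writing $f^n_{i,v}=F^n_{i,v}(\cdot,v)$, we conclude that for every oriented edge $e=(u,v)$,
\begin{equation}\label{eq:edges}
\int f^n_{i,u}(x)\,f^n_{j,v}(a_ex)\dd\omega(x)\longrightarrow\omega(T_i\cap b_e^{-1}T_j).
\end{equation}

Consider the vectors $f^n_v=(f^n_{i,v})_{i\le k}$. Their entries are nonnegative and have sum at most $1$. For the edges $(o,u_s)$ and $(u_s,v_s)$, formula~\eqref{eq:edges} gives $\int\langle f^n_u,f^n_v\rangle\dd\omega\to1$. Therefore $f^n_v-f^n_o\to0$ in $L^2$ for every $v$, and $\int\max_if^n_{i,o}\dd\omega\to1$.

Let $S_i^n$ be the set on which $i$ is the first index attaining this maximum. Then $f^n_{i,v}-\one_{S^n_i}\to0$ in $L^1$ for all $i$ and $v$. Now~\eqref{eq:edges}, applied to the edges $(v_s,o)$, shows that $\mathbf b$ is weakly contained in $\mathbf a$.

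(b) A factor map $\psi$ gives the morphism $(x,v)\mapsto(\psi(x),v)$. Conversely, let $P$ be a morphism. The computation~\eqref{eq:layers}, applied to $G_v=P\one_{\Omega\times\{v\}}$, shows that $P_{(x,v)}$ is carried by $\Omega\times\{v\}$ for almost every $x$. We view it as a measure on $\Omega$.

For the edges $(u,v)=(o,u_s)$ and $(u,v)=(u_s,v_s)$, the product $P_{(x,u)}\otimes P_{(x,v)}$ must be carried by the diagonal, for almost every $x$. So all the measures $P_{(x,v)}$ are equal to a single Dirac measure $\delta_{\psi(x)}$. The map $\psi$ preserves $\omega$, and the edges $(v_s,o)$ give $\psi\circ a_s=b_s\circ\psi$.
\end{proof}

\begin{cor}
There are two isomorphic s-graphons with no morphism between them in either direction.
\end{cor}

\begin{proof}
Take $r=1$, and take the rotations of $\R/\mathbb Z$ by $\alpha$ and by $\beta$, where $1,\alpha,\beta$ are linearly independent over $\mathbb Q$. By Rokhlin's lemma, any two aperiodic automorphisms are weakly equivalent (see~\cite{BK}). Each of the two rotations has an eigenvalue that the other lacks, so neither is a factor of the other.
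\end{proof}

\section{Conclusion}

Theorems~\ref{thm:invariant} and~\ref{thm:dichotomy} settle the question of when the limit of an s-convergent sequence is unique in the sense of the dense theory. The compact part of the limit is always unique, and the whole limit is unique exactly when it has no other part. In the compact case, every invariant of weak isomorphism is therefore an invariant of the graph sequence. In every non-compact case, even the set of nonzero eigenvalues depends on the chosen representative.

We have not classified the non-compact s-graphons up to isomorphism. By Theorem~\ref{thm:actions}, such a classification would include a classification of the actions of all finitely generated groups up to weak equivalence.

\begin{thebibliography}{99}

\bibitem{BCCG} C.~Borgs, J.~T.~Chayes, H.~Cohn and S.~Ganguly, \emph{Consistent nonparametric estimation for heavy-tailed sparse graphs}, Ann. Statist. 49 (2021), 1904--1930.

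\bibitem{BCCZ} C.~Borgs, J.~T.~Chayes, H.~Cohn and Y.~Zhao, \emph{An $L^p$ theory of sparse graph convergence II: LD convergence, quotients and right convergence}, Ann. Probab. 46 (2018), 337--396.

\bibitem{BCL} C.~Borgs, J.~T.~Chayes and L.~Lov\'asz, \emph{Moments of two-variable functions and the uniqueness of graph limits}, Geom. Funct. Anal. 19 (2010), 1597--1619.

\bibitem{BCLSV} C.~Borgs, J.~T.~Chayes, L.~Lov\'asz, V.~T.~S\'os and K.~Vesztergombi, \emph{Convergent sequences of dense graphs II. Multiway cuts and statistical physics}, Ann. of Math. (2) 176 (2012), 151--219.

\bibitem{BK} P.~J.~Burton and A.~S.~Kechris, \emph{Weak containment of measure-preserving group actions}, Ergodic Theory Dynam. Systems 40 (2020), 2681--2733.

\bibitem{Dol} M.~Dole\v{z}al, \emph{Graph limits: an alternative approach to s-graphons}, J. Graph Theory 99 (2022), 90--106.

\bibitem{DGHRR} M.~Dole\v{z}al, J.~Greb\'ik, J.~Hladk\'y, I.~Rocha and V.~Rozho\v{n}, \emph{Relating the cut distance and the weak* topology for graphons}, J. Combin. Theory Ser. B 147 (2021), 252--298.

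\bibitem{Fog} S.~R.~Foguel, \emph{Powers of a contraction in Hilbert space}, Pacific J. Math. 13 (1963), 551--562.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KecGlobal} A.~S.~Kechris, \emph{Global aspects of ergodic group actions}, Mathematical Surveys and Monographs 160, Amer. Math. Soc., 2010.

\bibitem{KS} A.~S.~Kechris and N.~E.~Sofronidis, \emph{A strong generic ergodicity property of unitary and self-adjoint operators}, Ergodic Theory Dynam. Systems 21 (2001), 1459--1479.

\bibitem{KLS} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy, \emph{Measures on the square as sparse graph limits}, J. Combin. Theory Ser. B 138 (2019), 1--40.

\bibitem{TD} R.~D.~Tucker-Drob, \emph{Weak equivalence and non-classifiability of measure preserving actions}, Ergodic Theory Dynam. Systems 35 (2015), 293--336.

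\bibitem{Wit} H.~S.~Witsenhausen, \emph{On sequences of pairs of dependent random variables}, SIAM J. Appl. Math. 28 (1975), 100--113.

\end{thebibliography}
\end{document}
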